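# One variable suffices for the Campillo–Delgado–Gusein-Zade identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the identity $Z=P$ between the topological and analytic Poincaré series of a normal surface singularity with rational homology sphere link. For a $\mathbb Q$-Gorenstein singularity, we prove that its equivariant reduction to any nonempty set of exceptional curves, on any good resolution, holds if and only if the singularity is a splice quotient and these curves are $\mathbb Q$-Cartier. On the minimal good resolution, a single one-variable identity therefore implies the full identity. For a curve germ with $\mathbb Q$-Cartier branches, the identity between its Poincaré series and its Alexander invariant holds exactly when the surface is a splice quotient. Examples show that the first result needs both the $\mathbb Q$-Gorenstein hypothesis and the equivariance.

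## 1. Introduction

Campillo, Delgado and Gusein-Zade proved that the Poincaré series $P$ of the divisorial filtration of a rational surface singularity equals a product $Z$ read from the resolution graph. They also proved relative and equivariant forms of this formula [CDG1, CDG2, CDG3]. Némethi [N1] formulated the *Main Identity* $Z=P$ for all singularities with rational homology sphere link. He established it for arbitrary resolutions of rational singularities, and for the minimal resolution of a minimally elliptic singularity when that resolution is good. From it he derived the *Reduced Identities*, in which only some variables are kept, and the *Relative Identities* for embedded curves. His examples show that blowing up a point, or moving a curve, can destroy them.

The known positive results now extend to the splice quotients of Neumann and Wahl. Okuma [O2] proved the one-variable identity at their nodes. Némethi [N2] proved $Z=P$ for every resolution satisfying the end curve condition. Recently Almirón, Moyano-Fernández and Olivares-Fernández [AMO] obtained the relative identity for unions of end curves on splice type singularities with integral homology sphere link.

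We address two questions left open by these works. Can a reduced identity hold for a singularity which is not a splice quotient? On a splice quotient, for which divisors and which embedded curves do the identities hold? Our main result, (5.1.1)–(5.1.2), gives the following answer.

> *Let $(X,o)$ be $\mathbb Q$-Gorenstein, and let $\mathcal U$ be a nonempty set of exceptional curves of any good resolution. Then $Z^{\mathcal U}=P^{\mathcal U}$ if and only if $(X,o)$ is a splice quotient and each curve of $\mathcal U$ is $\mathbb Q$-Cartier.*

Here an exceptional curve is called $\mathbb Q$-Cartier if it is so after all the other ones are contracted. Rational and minimally elliptic singularities are splice quotients [O1]. The $\mathbb Q$-Cartier condition is automatic over a rational singularity, and on the minimal good resolution of a splice quotient. Thus both parts of the theorem of [N1] are special cases. At a node which carries a leg, the $\mathbb Q$-Gorenstein hypothesis is unnecessary (5.1.3), and we obtain a converse of Okuma's theorem.

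In Section 6 we prove the Relative Identities for *every* curve with $\mathbb Q$-Cartier branches on a splice quotient. Conversely, the identity for one such curve forces the singularity to be a splice quotient. Section 7 shows that the hypotheses are needed.

The proof compares the graded ring of one exceptional curve with linear systems on a rational curve with unibranch singularities, in the spirit of [FLMN]. These systems are controlled by a determinant, which is a polynomial tau function in the sense of [SW]. Its degree was computed for Gorenstein curves in [ACL]. The one-variable identity determines all the roots of this determinant. This yields enough functions to carry the identity from a vertex to its neighbours, and finally to the ends of the graph. The induction over subtrees is modelled on the proof of the End Curve Theorem [NW2]. We use that theorem and the theorem of [N2] as stated in (2.4).

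## 2. Notations and preliminaries

### 2.1. The resolution

Throughout, $(X,o)$ is a normal surface singularity with rational homology sphere link. Let $\pi:\widetilde X\to X$ be a good resolution with exceptional set $E=\bigcup_{j\in\mathcal V}E_j\ne\emptyset$, dual tree $\Gamma$ and valencies $\delta_j$. Smooth germs are allowed, with the blow-up of $o$ in the role of the minimal good resolution.

The lattice $L$ has basis $\{E_j\}$, and its dual $L'$ has basis $\{E_j^*\}$, where $(E_i^*,E_j)=-\delta_{ij}$. All coordinates of $E_j^*$ are positive. Put
$$H=L'/L,\qquad \kappa=\sum_j(\delta_j-2)E_j^*.$$

If a line bundle $M$ has nonnegative degree on each $E_j$, then $H^1(\Omega^2\otimes M)=0$ [La]. For a cycle $B>0$, Serre duality then gives
$$H^1(\Omega^2(B)\otimes M)=H^0(B,M^{-1})^*,\qquad H^0(\Omega^2(B))/H^0(\Omega^2)=H^1(\mathcal O_B)^*. \tag{2.1.1}$$

### 2.2. Homogeneous functions

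We recall some facts from [N1, §4] and [N2, §2]. The group $\operatorname{Pic}\widetilde X$ is an extension of $L'$ by the vector space $H^1(\mathcal O_{\widetilde X})$. The map $l\mapsto\mathcal O(l)$ extends uniquely to a homomorphism on $L'$, whose values are the *natural* line bundles. The germ $X$ is $\mathbb Q$-Gorenstein if and only if $\Omega^2(E)\cong\mathcal O(-\kappa)$.

The local ring of the universal abelian cover is a sum of eigenspaces $\mathcal O_h$, $h\in H$. Here $\mathcal O_{[l']}$ is the space of sections of $\mathcal O(-l')$ with arbitrary poles along $E$. A *function* will mean a nonzero element $f$ of some $\mathcal O_h$. It has a cycle of multiplicities $\nu(f)\in L'$ of class $h$. As a section of $\mathcal O(-\nu(f))$, it has an effective divisor $D_f$ with no exceptional components, and
$$\nu(f)=\sum_j(D_f,E_j)E_j^*.$$
A curve on $X$ is $\mathbb Q$-Cartier if and only if its strict transform is some $D_f$.

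### 2.3. The series

Set $Z=\prod_j(1-\mathbf t^{E_j^*})^{\delta_j-2}$ and
$$P=\sum_{l'\in L'}\ \sum_{I\subset\mathcal V}(-1)^{|I|+1}\dim\frac{H^0(\mathcal O(-l'))}{H^0(\mathcal O(-l'-E_I))}\ \mathbf t^{l'},\qquad E_I=\sum_{j\in I}E_j.$$
For $\emptyset\neq\mathcal U\subset\mathcal V$, let $G_{\mathcal U}=L'/\langle E_j:j\notin\mathcal U\rangle$. An element of $G_{\mathcal U}$ is determined by its $\mathcal U$-coordinates and its class in $H$. Projecting exponents to $G_{\mathcal U}$ gives series $Z^{\mathcal U}$ and $P^{\mathcal U}$, which are unchanged by blow-ups. By [N1, §6], $P^{\mathcal U}$ is the Poincaré series of the filtration defined by $\mathcal U$, and $Z^{\mathcal U}=P^{\mathcal U}$ is the Reduced Identity for all $h\in H$.

For $\mathcal U=\{v\}$, write $G=G_v$ and let $u\in G$ be the class of $E_v^*$. Define $\deg:G\to\mathbb Q$ by $\deg u=1$. Put
$$\mathcal F_g=\{f\in\mathcal O_{[g]}:\nu(f)_v\ge g_v\}\cup\{0\},\qquad R_g=\mathcal F_g/\mathcal F_{g+E_v}.$$
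Then $P^v=\sum_g\dim R_g\,\mathbf t^g$. Write $Z^v=\sum_g\mathfrak z(g)\mathbf t^g$. We will use the following reciprocity (compare [LNN]):
$$g\mapsto\mathfrak z(g)-\mathfrak z(\kappa-g)\ \text{ is a quasi-polynomial on all of } G. \tag{2.3.1}$$
Indeed, $\sum(\delta_j-2)=-2$, so $Z^v(\mathbf t)$ and $\mathbf t^\kappa Z^v(\mathbf t^{-1})$ are expansions of the same rational function. Their difference is therefore annihilated by a power of some $1-\mathbf t^{mu}$.

A *cut* at $v$ is a smooth disc $C$ meeting $E$ transversally at one smooth point of $E$, lying on $E_v$. If $C\not\subset D_f$, put
$$\nu_C(f)=\nu(f)+(D_f,C)E_v\in G.$$
These values form a semigroup $S_C$. The restriction of each $\mathcal O_h$ to $C$ is a fractional ideal of the curve $\pi(C)$, so $S_C$ contains all elements of large degree. The reduced relative series of $\pi(C)$ [N1, §9] are
$$P^C=\sum_{g\in S_C}\mathbf t^g,\qquad Z^C=(1-\mathbf t^u)Z^v.$$
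We call $C$ $\mathbb Q$-Cartier if $\pi(C)$ is.

### 2.4. End curves

Let $X_v$ be obtained from $\widetilde X$ by contracting all $E_j$ with $j\ne v$. We call $E_v$, or $v$, *$\mathbb Q$-Cartier* if its image on $X_v$ is $\mathbb Q$-Cartier. In that case $-E_v$ is ample on $X_v$ over $X$, so some nonzero $D_f$ meets only $E_v$. Conversely, $v$ is $\mathbb Q$-Cartier if each component of $\Gamma\setminus v$ is missed by some nonzero $D_f$.

The resolution satisfies the *end curve condition* (ECC) if every end of $\Gamma$ has a $\mathbb Q$-Cartier cut. This condition survives blowing down, and it makes every vertex $\mathbb Q$-Cartier. We use two theorems.

**(2.4.1)** [NW1, NW2] *$X$ is a splice quotient if and only if some good resolution, and hence the minimal one, satisfies ECC. Its universal abelian cover is then a complete intersection, so $X$ is $\mathbb Q$-Gorenstein.*

**(2.4.2)** [N2, (4.1.1)] *If $\pi$ satisfies ECC, then $Z=P$.*

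The converse of (2.4.2) is immediate. For an end $w$, the coefficient of $Z$ at $E_w^*$ is $1$. The corresponding coefficient of $P$ vanishes unless $\mathcal O(-E_w^*)$ has a section which vanishes on no $E_j$, and the divisor of such a section is a cut.

## 3. Linear systems on the projective line

### 3.1. Lattices

In this section a *lattice* is a vector space $W$ with $s^N\mathbb C\{s\}\subset W\subset s^{-N}\mathbb C\{s\}$ for some $N$. Let $M=\{m_0<m_1<\cdots\}$ be the set of orders of its elements. The eventual value of $m_j-j$ is the *index* of $W$. We call $W$ *monomial* if $s^m\in W$ for all $m\in M$.

Suppose the index is zero. Then $\lambda=(j-m_j)_j$ is a partition, and $n=|\lambda|$ is the *weight* of $W$. The weight vanishes only for $W=\mathbb C\{s\}$. Summing geometric series gives
$$Q_W(x):=(1-x)\sum_{m\in M}x^m=1+(1-x)^2B(x),\qquad B(1)=n, \tag{3.1.1}$$
with $B$ a Laurent polynomial.

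The subspace $W/s^N\mathbb C\{s\}$ has Plücker coordinates $W_\mu$, where the partition $\mu$ stands for the exponents $j-\mu_j$. We normalize them by $W_\lambda=1$. They vanish unless $\mu\subset\lambda$. For $\varphi=1+a_1s+a_2s^2+\cdots$, the Cauchy–Binet formula gives
$$(\varphi W)_\mu=\sum_\alpha\det(a_{\alpha_i-\mu_j-i+j})\,W_\alpha. \tag{3.1.2}$$
This determinant is weighted homogeneous of weight $|\alpha|-|\mu|$. For $\varphi=e^s$ it equals $f^{\alpha/\mu}/(|\alpha|-|\mu|)!$, where $f^{\alpha/\mu}$ counts standard tableaux [St, 7.16.3]. Hence $(\varphi^kW)_\mu$ is a polynomial in $k\in\mathbb C$, and for $\mu\subset\lambda$,
$$(\varphi^kW)_\mu=\frac{f^{\lambda/\mu}}{(n-|\mu|)!}(a_1k)^{n-|\mu|}+\text{lower powers of }k. \tag{3.1.3}$$

### 3.2. The determinant

A *configuration* consists of:

- distinct points $c_1,\dots,c_r\in\mathbb P^1$;
- line bundles $A$ and $\Lambda$ of degrees $-1$ and $1$;
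- at each $c_i$, a local generator $e_i$ of $\Lambda$ and an index zero lattice $W_i$ of meromorphic germs of sections of $A$.

Let $M_i,\lambda_i,n_i$ be the invariants of $W_i$, and put $n=\sum n_i$. For $k\in\mathbb Z$, let $V(k)$ be the space of meromorphic sections of $A\otimes\Lambda^k$ which are holomorphic off the $c_i$ and lie in $e_i^kW_i$ at $c_i$. Its dimension $\ell(k)$ is at least $k^+=\max(k,0)$, with equality for large $|k|$. Define $\ell^{vir}$ by
$$\sum_k\ell^{vir}(k)x^k=\frac{x}{(1-x)^2}\prod_iQ_{W_i}(x).$$
By (3.1.1), $\sum_k(\ell^{vir}(k)-k^+)=n$.

Let $\sigma_p$ be a section of $\Lambda$ with divisor $p$. Let $\xi_i=\xi_i(p)$ be the logarithmic derivative of $\varphi_i=e_i/\sigma_p$ at $c_i$. It vanishes for exactly one point $p=p_i\ne c_i$.

For $p\notin\{c_i\}$ and $k\in\mathbb C$, let $V_p(k)$ be the space of sections of $A$ which are holomorphic off the $c_i$ and lie in $\varphi_i^kW_i$ at $c_i$. Here we scale $\varphi_i$ so that $\varphi_i(c_i)=1$. For integers $k\geq0$, multiplication by $\sigma_p^k$ identifies $V_p(k)$ with the subspace of $V(k)$ vanishing to order at least $k$ at $p$. For integers $k\le0$, it identifies $V_p(k)$ with a space containing $V(k)$. In both cases $\dim V_p(k)\ge\ell(k)-k^+$.

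Sections of $A$ with poles of order at most $N$ at the $c_i$ form a subspace $\Pi$ of $\bigoplus_i s^{-N}\mathbb C\{s\}/s^N\mathbb C\{s\}$. It is complementary to the holomorphic germs, since $H^0(A)=H^1(A)=0$. Wedge $\Pi$ with the Plücker vectors of the $\varphi_i^kW_i$. The result $\Theta_p(k)$ is the determinant of a square matrix, polynomial in $k$, of corank $\dim V_p(k)$.

This determinant is a linear combination of products $\prod_i(\varphi_i^kW_i)_{\mu_i}$. We normalize it so that the product with all $\mu_i$ empty has coefficient $1$. By (3.1.3),
$$\Theta_p(k)=\Big(\prod_i\frac{f^{\lambda_i}}{n_i!}\,\xi_i^{n_i}\Big)k^n+\text{lower powers of }k,\qquad \operatorname{ord}_k\Theta_p\ge\dim V_p(k). \tag{3.2.1}$$

Write $V'(k)$ and $\Theta'$ for $V_{c_1}(k)$ and $\Theta_{c_1}$ of the configuration with $c_1$ omitted.

**Lemma 3.2.2.**

(a) *$\sum_k(\ell(k)-k^+)\le n$.*

(b) *If $n_i=0$ for $i\neq1$, then $\ell(k)\le\ell^{vir}(k)=\#\{m\in M_1:m<k\}$. In case of equality, all these $m$ occur as orders at $c_1$ of elements of $V(k)$.*

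(c) *Suppose that equality holds in (a), and that $p_i\ne c_1$ for $i\geq 2$. If $V'(k)\ne0$ for some $k\in\mathbb C$, then $k\in\mathbb Z$ and $\ell(k)>0$.*

*Proof.* For (a), count the roots of $\Theta_p$ for general $p$. Filtering $V(k)$ by the order at $c_1$ gives
$$\ell(k)\le\#\{m\in M_1:m<k\}+\dim V'(k).$$
In (b) the last term is zero. In (c) it is at most $\operatorname{ord}_k\Theta'$, where $\deg\Theta'=n-n_1$. Subtract $k^+$ and sum over $\mathbb Z$. The first term on the right contributes $n_1$. Equality in (a) therefore forces all roots of $\Theta'$ to be integers, and $\ell(k)\ge\operatorname{ord}_k\Theta'$. $\square$

### 3.3. Two points

Points of weight zero impose no condition and may be ignored. Suppose now that $r=2$.

Take $c_1=0$ and $c_2=\infty$ in the coordinate $y=\sigma_0/\sigma_\infty$, with local parameters $s=y$ and $s=1/y$. Take $A=\mathcal O(-\infty)$, with local generators $1$ and $1/y$. Write $e_1=\psi_1\sigma_\infty$ and $e_2=\psi_2\sigma_0$, where $\psi_i=1+\rho_is+\cdots$ after scaling. Then $V(k)$ consists of the Laurent polynomials $f(y)$ with
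$$f\in\psi_1^kW_1,\qquad y^{1-k}f\in\psi_2^kW_2.$$
Moreover,
$$\varphi_1=\frac{\psi_1}{1-s/p},\qquad \varphi_2=\frac{\psi_2}{1-ps},\qquad \xi_1=\rho_1+\frac1p,\qquad \xi_2=\rho_2+p.$$
Thus $p_1=c_2$ means $\rho_1=0$, and $p_2=c_1$ means $\rho_2=0$.

**Lemma 3.3.1.** *Assume that $\ell=\ell^{vir}$.*

(a) *If $\rho_i=0$, then $\psi_i^kW_i$ is monomial for all $k$. If $\rho_1=\rho_2=0$, then $V(k)$ is spanned by the $y^j$ with $j\in M_1$ and $k-1-j\in M_2$.*

(b) *If $1+\min M_i\notin M_i$ for $i=1,2$, then $\rho_1=\rho_2=0$.*

*Proof.* The space $\Pi$ is the graph of $s^j\mapsto s^{-1-j}$. Hence, with $\mu^T$ the transposed partition,
$$\Theta_p(k)=\sum_\mu(-1)^{|\mu|}(\varphi_1^kW_1)_\mu\,(\varphi_2^kW_2)_{\mu^T}. \tag{3.3.2}$$
The assumption accounts for all $n$ roots in (3.2.1). Thus, with $b_i=f^{\lambda_i}/n_i!$,
$$\Theta_p(k)=b_1b_2\,\xi_1^{n_1}\xi_2^{n_2}\,q(k),\qquad q(k)=\prod_{j\in\mathbb Z}(k-j)^{\ell^{vir}(j)-j^+}. \tag{3.3.3}$$

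(a) Suppose $\rho_2=0$. By (3.1.2) and (3.3.2),
$$\Theta_p(k)=\sum_{\alpha,\beta}(\psi_1^kW_1)_\alpha(\psi_2^kW_2)_\beta\,\theta_{\alpha\beta}(k)\,p^{|\beta|-|\alpha|}.$$
Here $\theta_{\alpha\beta}(k)p^{|\beta|-|\alpha|}$ is the determinant for monomial lattices with partitions $\alpha,\beta$ and $\psi_i=1$. It is nonzero by (3.2.1).

Fix $k$ which is not a root of $q$ or of any $\theta_{\alpha\beta}$. By the echelon form, the nonzero Plücker coordinates of $\psi_2^kW_2$ include exactly one, say $\beta_0$, of least size. The lowest power of $p$ in the sum is then $p^{|\beta_0|-n_1}$. By (3.3.3) it is $p^{n_2-n_1}$. So $\beta_0=\lambda_2$, and the lattice is monomial. Continuity gives this for all $k$. The case $\rho_1=0$ is symmetric.

(b) Here $n_1,n_2>0$. We argue in three steps.

*Step 1: $\rho_1\rho_2\ne1$.* Otherwise $p_1=p_2=:p_0\in\mathbb C^*$. For $k\in\mathbb C$ and $j\in\mathbb Z$, let $\ell(k,j)$ be the dimension of the space defined like $V_{p_0}(k)$, but with order at least $-j$ at $p_0$. For integers $k$ we have $\ell(k,k)=\ell(k)$. Apply (3.2.2)(a) to the lattices $\varphi_i^kW_i$ and the generators $\sigma_{p_0}$. This gives
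$$w(k):=\sum_j(\ell(k,j)-j^+)\le n\qquad(k\in\mathbb C).$$

Let $k$ be a large integer, so that $\dim V(k)=k$. If $a_0<\dots<a_{k-1}$ are the orders of $V(k)$ at a point, its Wronskian has order $\sum(a_j-j)$ there. The Wronskian is a meromorphic section of a line bundle of degree zero.

At $p\ne c_1,c_2,p_0$ its order is zero, since $V_p(k)=0$ by (3.3.3). Since $p_2\neq c_1$, we have $V'(k)=0$. The orders of $V(k)$ at $c_1$ are therefore the first $k$ elements of $M_1$, and the Wronskian has order $-n_1$ there. Likewise it has order $-n_2$ at $c_2$. Its order at $p_0$ is thus $n$. That order is the part $j\le k$ of the sum $w(k)$, so $w(k)=n$.

Each $\ell(\cdot,j)$ is Zariski upper semicontinuous, and the generic value of $w$ equals its upper bound. Hence every $\ell(\cdot,j)$ is constant, and $\ell(k)=\ell(0,k)$ is nondecreasing. But the hypothesis on the $M_i$ says that the first nonzero value of $\ell^{vir}$ is followed by $0$. This is a contradiction.

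*Step 2: $\rho_1\rho_2=0$.* Write $(\varphi_i^kW_i)_\emptyset=b_i(k\xi_i)^{n_i}T_i$. By (3.1.2) and (3.1.3), $T_i$ is a polynomial in $1/k$ and $1/\xi_i$, congruent to $1$ modulo $1/k$. Its value at $1/\xi_i=0$ depends only on $\lambda_i$. Since $f^{\lambda/(1)}=f^\lambda$, formulas (3.3.2) and (3.3.3) give
$$\frac{q(k)}{k^n}=T_1T_2-\frac{n_1n_2}{k^2\xi_1\xi_2}+O(k^{-3}).$$
Take logarithms and compare the coefficients of $k^{-2}$:
$$b=g_1(1/\xi_1)+g_2(1/\xi_2)-\frac{n_1n_2}{\xi_1\xi_2}.$$
Here the $g_i$ are polynomials, and $b,g_1(0),g_2(0)$ depend only on $\lambda_1,\lambda_2$. From $(\xi_1-\rho_1)(\xi_2-\rho_2)=1$ we get
$$\frac{1-\rho_1\rho_2}{\xi_1\xi_2}=1-\frac{\rho_1}{\xi_1}-\frac{\rho_2}{\xi_2}.$$
As functions of $p$, $1/\xi_1$ and $1/\xi_2$ have different poles. Uniqueness of partial fractions gives
$$b=g_1(0)+g_2(0)-\frac{n_1n_2}{1-\rho_1\rho_2}.$$
The configuration with the same partitions, monomial lattices and $\psi_i=1$ also satisfies $\ell=\ell^{vir}$. It satisfies this last equation with $\rho_1=\rho_2=0$. Comparing the two equations gives $\rho_1\rho_2=0$.

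*Step 3.* Say $\rho_2=0$. By (a), all exponents of an element of $V(k)$ lie in $k-1-M_2$, and its lowest exponent lies in $M_1$. Since $\ell=\ell^{vir}$, every element of $M_1\cap(k-1-M_2)$ is such a lowest exponent.

Let $a=\min M_1$ and $k=a+1+m$, where $m$ is either of the two smallest elements of $M_2$. In both cases $m-1\notin M_2$, so $V(k)$ contains an element $y^a(1+O(y^2))$. Thus $W_1$ contains an element $y^a(1-k\rho_1y+\cdots)$ for two different values of $k$. Since $a+1\notin M_1$, we get $\rho_1=0$. $\square$

## 4. The one-variable series

### 4.1. The setup

Fix $v$. Let $\Gamma_1,\dots,\Gamma_r$ be the components of $\Gamma\setminus v$, called its *arms*. Let $v_i\in\Gamma_i$ be adjacent to $v$, and put $c_i=E_v\cap E_{v_i}$. A neighbourhood $\widetilde X_i$ of the arm resolves a germ $X_i$, and $C_i=E_v\cap\widetilde X_i$ is a cut at $v_i$. Denote the objects of (2.1) and (2.3) for this cut by $L_i',H_i,G_i,S_i,P_i,Z_i$.

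Matching the dual bases gives $L'=\mathbb ZE_v^*\oplus\bigoplus L_i'$. It presents $G$ as the quotient of $\mathbb Zu\oplus\bigoplus G_i$ in which each $E_{v_i}\in G_i$ is identified with $u$. Thus $G_i\subset G$, $G/\mathbb Zu=\prod H_i$, and
$$Z^v=(1-\mathbf t^u)^{r-2}\prod_iZ_i.$$
For a function $f$, put $a_i(f)=\sum_{j\in\Gamma_i}(D_f,E_j)E_j^*+(D_f,E_v)_{c_i}u\in G_i$. Then
$$\nu(f)=\sum_ia_i(f)+b(f)u\quad\text{in }G, \tag{4.1.1}$$
where $b(f)\ge0$ counts the other intersections of $D_f$ with $E_v$. The degree of $a_i(f)$ is positive unless $D_f$ misses the arm. We call $f$ *pure on $\Gamma_i$* if all terms of (4.1.1) except $a_i(f)$ vanish.

Assume for the rest of this subsection that $v$ is $\mathbb Q$-Cartier. Then $\mathcal O(C_i)$ is natural on $\widetilde X_i$, so natural bundles restrict to natural bundles. In particular $a_i(f)\in S_i$, and $X_i$ is $\mathbb Q$-Gorenstein if $X$ is. Put $\Lambda=\mathcal O(-E_v^*)|_{E_v}$, and let $e_i$ come from a trivialization of $\mathcal O(-E_v^*)$ on $\widetilde X_i$.

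Represent a coset of $\mathbb Zu$ by $l'=bE_v^*+\sum l_i'$. The bundle $A_0=\mathcal O(-l')|_{E_v}$ has degree $b$. Let $W_i^0$ consist of the restrictions to $C_i$ of sections of $\mathcal O(-l')|_{\widetilde X_i}$ with poles on the arm. This is a fractional ideal of the local ring $O_i$ of the curve $C_i\subset X_i$, hence a lattice. Its set of orders is $\{m:l_i'+mu\in S_i\}$.

Restriction to $E_v$ embeds $R_{l'+ku}$ into the space of sections of $A_0\otimes\Lambda^k$ which are holomorphic off the $c_i$ and lie in $e_i^kW_i^0$ at $c_i$. Twist $A_0$ by a divisor supported on the $c_i$ to make the indices zero, and by a power of $\Lambda$ to make its degree $-1$. We obtain a configuration, with the parameter $k$ shifted. Regarding $\ell$ and $\ell^{vir}$ as functions on the coset, and treating all cosets in this way, we get
$$\dim R_g\le\ell(g),\qquad \sum_{g\in G}\ell^{vir}(g)\mathbf t^g=(1-\mathbf t^u)^{r-2}\prod_iP_i. \tag{4.1.2}$$

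Call $c_i$ *regular* if $u\in S_i$, that is, if $C_i\subset X_i$ is smooth. Call it *singular* otherwise. A regular point has weight zero in every coset.

Call $\Gamma_i$ *trivial* if $c_i$ is regular and $H_i=0$. Then $C_i$ is a smooth principal curve, so $X_i$ is smooth. Considering the last blow-up in $\widetilde X_i\to X_i$, we see that a trivial arm contains a $(-1)$-curve of valency at most $2$ in $\Gamma$.

### 4.2. Comparison near $\mathbf t=1$

Substitute $\mathbf t^g=e^{-\varepsilon\deg g}$ and let $\varepsilon\to0^+$. For positive functions, write $F_1\preceq F_2$ if $F_1/F_2\le1+O(\varepsilon^3)$, and $F_1\approx F_2$ if $F_1/F_2=1+O(\varepsilon^3)$. These relations do not depend on the scaling of $\deg$.

**Proposition 4.2.1.** *Let $v$ be $\mathbb Q$-Cartier.*

(a) *We have $P^v\preceq Z^v$. If $P^v\approx Z^v$, then $\dim R_g=\ell(g)$ for all $g$, equality holds in (3.2.2)(a) for every coset, and $P_i\approx Z_i$ for all $i$.*

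(b) *If $C$ is a $\mathbb Q$-Cartier cut at $v$, then $P^C\preceq Z^C$. If $P^C\approx Z^C$, then $P^C=(1-\mathbf t^u)P^v$.*

(c) *If moreover $X$ is $\mathbb Q$-Gorenstein, then $P^C\approx Z^C$ implies $P^C=Z^C$.*

*Proof.* We use induction on $|\mathcal V|$. A vertex with a $\mathbb Q$-Cartier cut is $\mathbb Q$-Cartier, so the inductive hypothesis applies to each $(X_i,C_i)$.

(a) We have
$$P^v\le\sum\ell(g)\mathbf t^g\preceq\sum\ell^{vir}(g)\mathbf t^g\preceq Z^v.$$
The outer relations follow from (4.1.2) and the inductive hypothesis. The two middle sums have order $\varepsilon^{-2}$. They differ by a finite sum, whose value at $\varepsilon=0$ is nonpositive by (3.2.2)(a).

If $P^v\approx Z^v$, then $P_i\approx Z_i$, and all consecutive differences in this chain are $O(\varepsilon)$. A series with nonnegative coefficients which is $O(\varepsilon)$ is zero. This proves (a).

(b) Let $D_z=C$. Every element of $\mathcal F_g+z\mathcal O_{[g-u]}$ has order at least $g_v$ along $C$. Also $\mathcal F_g\cap z\mathcal O_{[g-u]}=z\mathcal F_{g-u}$. Comparing codimensions shows that
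$$\frac{(1-\mathbf t^u)P^v-P^C}{1-\mathbf t^{E_v}}$$
has nonnegative coefficients. Hence $P^C\le(1-\mathbf t^u)P^v\preceq Z^C$. If $P^C\approx Z^C$, the displayed series is $O(\varepsilon)$ and so vanishes.

(c) By (a), (b) and induction, $P_i=Z_i$ and $\dim R_g=\ell(g)$. If at most one $c_i$ is singular, then $\ell\leq\ell^{vir}$ by (3.2.2)(b). Equality in (3.2.2)(a) gives $\ell=\ell^{vir}$, and we are done. It remains to exclude the case of $r'\ge2$ singular points. Choose $e_i=z$, so that every $p_i$ is the point $c=C\cap E_v$.

We first show that every $H_i$ vanishes. By symmetry it suffices to treat $H_1$. Represent $\gamma\in G_1$ by $l'\in L_1'$, and put $a=\deg\gamma$. Then $A_0$ has degree zero, and we identify it with $\mathcal O_{E_v}$.

For suitable $d>0$, the cycle $d(l'-aE_v^*)$ is integral and supported on $\Gamma_1$. Away from this arm, therefore, $\mathcal O(-l')^d=\mathcal O(-E_v^*)^{da}$. The $d$-th power of the section $1$ of $A_0$ becomes a constant multiple of $\sigma_{c_1}^{da}$. For $i\ge2$, the $d$-th power of a trivialization of $\mathcal O(-l')$ on $\widetilde X_i$ becomes $z^{da}$ times a unit of $X_i$. It follows that $W_i^0=(z/\sigma_{c_1})^aO_i$.

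Let $m\geq1$ be the sum of the indices of $O_2,\dots,O_r$. Undoing the normalization, the space $V'$ attached to $\gamma+ku$, $k\in\mathbb C$, consists of the rational functions which

- lie in $(z/\sigma_{c_1})^{a+k}O_i$ at $c_i$ for $i\ge2$,
- have order at least $1-m$ at $c_1$, and
- are holomorphic elsewhere.

For $k=-a$ it contains $1$. By (3.2.2)(c), $a\in\mathbb Z$ and $R_{\gamma-au}\ne0$. A function whose value has degree zero is a unit, so $\gamma=au$. Thus $H_1=0$.

Now $G=\mathbb Zu$, and each $S_i$ is a numerical semigroup. Put $\kappa_i=\sum_{j\in\Gamma_i}(\delta_j-2)E_j^*$ and $F_i=\deg\kappa_i$. This is the degree of $Z_i=P_i$ as a rational function of $\mathbf t^u$. So $F_i$ is the largest gap of $S_i$ if $c_i$ is singular, and $F_i=-1$ otherwise. In $G$ we have $\kappa=Nu$, where $N=\sum(F_i+1)-2>0$.

Regard $z^N$ as a meromorphic section of $\mathcal O(-\kappa)=\Omega^2(E)$. Its residue along $E_v$ is a rational $1$-form $\omega$ with divisor
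$$Nc-\sum_i(F_i+1)c_i.$$
The residue of $\omega$ at $c_i$ is, up to a constant, the integral of the $2$-form over a small torus around $c_i$. This torus bounds the exterior of the knot of $C_i$ in the link of $X_i$, where the $2$-form is closed. So all residues vanish, and $\omega=d\phi$ for a rational function $\phi$.

The degree of $\phi$ is the sum of the $F_i$ over the singular points, which is $N+2-r'$. Its local degree at $c$ is $N+1$. Hence $r'\le1$, a contradiction. $\square$

### 4.3. The canonical class

**Lemma 4.3.1.** *Let $C$ be any cut at $v$, put $c=C\cap E$, and let $\mathcal L=\mathcal O(-\kappa-E_v^*)$. Every germ of a section of $\mathcal L|_C$ vanishing at $c$ extends to a section of $\mathcal L$. If $\kappa+u\notin S_C$, then $K_X+\pi(C)$ is $\mathbb Q$-Cartier.*

*Proof.* Write $\mathcal L=\Omega^2(E+C)\otimes M$ with $c_1(M)=0$. Since $E$ is a tree of rational curves, $M|_E$ is trivial. By (2.1.1), $h^1(\mathcal L(-C))=1$, so the image of $H^0(\mathcal L)$ on $C$ has codimension at most one. The bundle $\mathcal L|_E=\omega_E(c)$ has no sections. The image therefore consists exactly of the germs vanishing at $c$.

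Suppose $K_X+\pi(C)$ is not $\mathbb Q$-Cartier. Then $M$ is nontrivial, and it remains nontrivial on a large cycle $B\geq E$. Every section of $M^{-1}|_B$ then vanishes on $E$. By (2.1.1), the map
$$H^1(\Omega^2(E)\otimes M)\to H^1(\Omega^2(B)\otimes M)$$
is zero. So a generator of $\mathcal L|_C$ extends to a section of $\mathcal L(B-E)$, and $\kappa+u\in S_C$. $\square$

**Proposition 4.3.2.**

(a) *If $C$ is a cut and $P^C=Z^C$, then $K_X+\pi(C)$ is $\mathbb Q$-Cartier.*

(b) *If $P^v=Z^v$ and $v$ is $\mathbb Q$-Cartier, then every $X_i$ is $\mathbb Q$-Gorenstein.*

(c) *If $P^v=Z^v$ and $X$ is $\mathbb Q$-Gorenstein, then $v$ is $\mathbb Q$-Cartier.*

*Proof.* (a) By (2.3.1), the sum of the coefficients of $Z^C$ at $g$ and at $\kappa+u-g$ is a quasi-polynomial. It equals $1$ in large degree, hence everywhere. Since $0\in S_C$, we get $\kappa+u\notin S_C$. Apply (4.3.1).

(b) By (4.2.1)(a), $\mathfrak z=\ell$. On the coset of $\kappa$, let $k(g)$ be the normalized parameter of (3.2). The equality $\mathfrak z(g)-\mathfrak z(\kappa-g)=k(g)$ holds in large degree, hence everywhere by (2.3.1). Thus $\ell(\kappa)=k(\kappa)+1$.

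Take $l'=\kappa$, so that $\deg A_0=r-2$. By (4.3.1), each $W_i^0$ contains the germs vanishing at $c_i$. If some $X_i$ were not $\mathbb Q$-Gorenstein, that $W_i^0$ would contain all holomorphic germs. The lattices would then contain the stalks of a line bundle of degree $-1$. Such a bundle has no cohomology, which would give $\ell(\kappa)=k(\kappa)$, a contradiction.

(c) The computation is related to Okuma's additivity formula [O2]. Put $N_i=\mathcal O(-E_v^*)|_{\widetilde X_i}$ and $\Phi(k)=\sum_ih^1(N_i^k)$. We must show that every $N_i$ is trivial.

Let $k$ be large and sufficiently divisible, and put $l=kE_v^*$ and $m=l_v$. The direct image of $\mathcal O(-l)$ on $X_v$ is $\mathcal O_{X_v}(-mE_v)$. Choose a fixed effective cycle $l_1$, supported off $v$ and sufficiently negative on the arms. For large $k$, the vanishing theorem gives $H^1(\mathcal O(-l-l_1))=0$. The direct image of this bundle has finite colength in $\mathcal O_{X_v}(-mE_v)$, so $H^1(\mathcal O_{X_v}(-mE_v))=0$. The Leray sequence now gives $h^1(\mathcal O(-l))=\Phi(k)$. Therefore
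$$\sum_{0\le j<m}\dim R_{jE_v}=\chi(\mathcal O_l)+p_g-\Phi(k).$$

By (2.1.1), $p_g-\Phi(0)$ is the codimension, among $2$-forms with poles on $E$, of those with no pole along $E_v$. Since $\Omega^2=\mathcal O(-\kappa-E)$, this codimension is $\sum_{j\ge0}\dim R_{\kappa-jE_v}$. Hence
$$\Phi(k)-\Phi(0)=\chi(\mathcal O_l)-\sum_{0\le j<m}\big(\mathfrak z(jE_v)-\mathfrak z(\kappa-jE_v)\big).$$
By (2.3.1) and Riemann–Roch, for sufficiently divisible $k$ the right side is a polynomial in $k$ with zero constant term.

Let $B$ be a large cycle on the arms. The bundles $N_i^k|_B$, $k\in\mathbb C$, form an algebraic family, parametrized by a line in $\operatorname{Pic}^0B=H^1(\mathcal O_B)$, and its $h^1$ is $\Phi(k)$. In particular $\Phi$ is bounded, so the polynomial vanishes. Thus $\Phi(0)$ is attained infinitely often, and is the generic value of $\Phi$. By cohomology and base change, the section $1$ at $k=0$ extends to nearby $k$. It stays nowhere zero, so $N_i^k$ is trivial for all small $k$. Hence $N_i$ is trivial. $\square$

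## 5. The Main Identity and the Reduced Identities

### 5.1. The statements

**Theorem 5.1.1.** *Let $(X,o)$ be a normal surface singularity with rational homology sphere link, and let $E_v$ be an exceptional curve of any good resolution. The following are equivalent:*

(a) *$X$ is a splice quotient and $E_v$ is $\mathbb Q$-Cartier;*

(b) *$Z=P$ on the smallest good resolution on which $E_v$ appears;*

(c) *$Z^v=P^v$ and $X$ is $\mathbb Q$-Gorenstein;*

(d) *$Z^v=P^v$ and $E_v$ is $\mathbb Q$-Cartier.*

**Corollary 5.1.2.** *Let $X$ be $\mathbb Q$-Gorenstein, $\pi$ any good resolution, and $\emptyset\ne\mathcal U\subset\mathcal V$. Then $Z^{\mathcal U}=P^{\mathcal U}$ if and only if $X$ is a splice quotient and every $v\in\mathcal U$ is $\mathbb Q$-Cartier. In particular, on the minimal good resolution each Reduced Identity is equivalent to the Main Identity.*

A *leg* is an arm $\Gamma_i$ with $H_i\ne0$ whose vertices all have valency at most $2$ in $\Gamma$.

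**Corollary 5.1.3.** *If $v$ has a leg, then $Z^v=P^v$ alone implies the conditions of (5.1.1).*

### 5.2. Balanced vertices

Call $v$ *balanced* if it satisfies (5.1.1)(d). For such a vertex, (4.2.1) and (4.3.2)(b) give
$$P_i=Z_i,\qquad \dim R_g=\ell(g)=\ell^{vir}(g).$$
If $r'$ of the points $c_i$ are singular, then (4.1.2) gives $\dim R_u=2-r'$. So $r'\le2$.

Suppose $c_1$ and $c_2$ are both singular. Then (3.3.1)(b), applied to the coset $\mathbb Zu$, gives $p_1=c_2$ and $p_2=c_1$. The points $p_i$ do not depend on the coset, so (3.3.1)(a) applies to every coset.

We regard $R_{mu}$ as a subspace of $H^0(\Lambda^m)$. A nonzero element of $R_u$ cannot vanish at a singular point $c_i$, since $O_i$ has no element of order one.

**Lemma 5.2.1.** *Let $v$ be balanced.*

(a) *Let $c\in E_v$ be different from all singular $c_j$. If $\sigma_c^m\in R_{mu}$ for some $m>0$, then $\sigma_c\in R_u$, and $c=p_j$ for every singular $c_j$.*

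(b) *If $\Gamma_i$ is nontrivial, every $a\in S_i$ is the value of a function pure on $\Gamma_i$. Moreover, $c_i=p_j$ for every singular $c_j\ne c_i$.*

(c) *If $\Gamma_i$ is nontrivial, then $Z^v/Z_i=\sum_{b\in S'}\mathbf t^b$ for an infinite set $S'$. Each $b\in S'$ is the value of a function whose divisor misses $\Gamma_i$.*

*Proof.* (a) At a singular $c_j$, the quotient $\sigma_c^m/e_j^m$ is a unit of $O_j$, so its derivative vanishes. Thus $c=p_j$, which excludes $r'=2$. If $r'=0$, then $R_u=H^0(\Lambda)$. If $r'=1$, the same argument shows that a generator of $R_u$ vanishes at $p_j=c$.

(b) Suppose first that $c_i$ is singular. Represent $a$ in $L_i'$. Then $A_0$ is trivial, and $0$ is an order of every $W_j^0$. By (3.2.2)(b) if $r'=1$, and by (3.3.1)(a) if $r'=2$, the space $R_a$ contains the nowhere vanishing section of $A_0$. Any lift of it is pure. The assertion about $p_j$ was noted above.

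Suppose next that $c_i$ is regular, so that $H_i\neq0$. Let $a$ be the least element of $S_i$ in a nonzero coset of $\mathbb Zu$. By (4.1.2), $R_a\ne0$. By (4.1.1) and the minimality of $a$, a function of value $a$ is pure. A power of it has initial form $\sigma_{c_i}^m$, up to a constant. Part (a) now gives the assertion about $p_j$, and a pure function of value $u$. Products of these functions realize all of $S_i$.

(c) Suppose some $c_j\neq c_i$ is singular. By (b), all arms other than $\Gamma_i$ and $\Gamma_j$ are trivial. Hence $Z^v/Z_i=P_j$, and we use functions pure on $\Gamma_j$.

Otherwise write
$$Z^v/Z_i=(1-\mathbf t^u)^{-1}\prod_{j\ne i}(1-\mathbf t^u)P_j.$$
Each factor $(1-\mathbf t^u)P_j$ is the sum of the $\mathbf t^a$ over the least elements $a$ of $S_j$ in the various cosets. We use products of pure functions with powers of a lift of some $\sigma\in R_u$ such that $\sigma(c_i)\ne0$. $\square$

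### 5.3. Passing to a neighbour

**Proposition 5.3.1.** *If $v$ is balanced and $\Gamma_1$ is nontrivial, then $w=v_1$ is balanced.*

*Proof.* Let $\mathcal A$ be a finite set of generators of $S_1$, the support of $Z_1$.

*First case: each $a\in\mathcal A$ is the value of a pure function whose divisor misses $c_1$.* Taking products, we get such a function $f_a$ for every $a\in S_1$. Let $f_b'$, $b\in S'$, be as in (5.2.1)(c). For fixed $a+b$, the initial forms of the $f_af_b'$ along $E_v$ have different orders at $c_1$. Since $P^v=\sum_{a,b}\mathbf t^{a+b}$, they form a basis of $\bigoplus_gR_g$.

The group $G_{\{v,w\}}$ splits as $G_1\oplus G'$, where $G'$ is generated by the $E_j^*$ with $j\notin\Gamma_1$. Both summands embed in $G$. In this group $\nu(f_af_b')=(a,b)$, and
$$Z^{\{v,w\}}=\sum_{a,b}\mathbf t^{(a,b)}.$$
These values are distinct, and the divisors miss $c_1$. So products with the same value in $G_w$ have initial forms along $E_w$ with different orders at $c_1$. These initial forms are therefore linearly independent.

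They also span. Indeed, every function is a finite linear combination of the $f_af_b'$, plus a remainder of arbitrarily high order along $E_v$. The remainder then has arbitrarily high order along $E_w$, because all coordinates of the $E_j^*$ are positive. Hence $P^w=Z^w$.

For $a\ne0$, the divisor of $f_a$ misses the arm of $w$ containing $v$. For $b\ne0$, the divisor of $f_b'$ misses all other arms of $w$. So $w$ is $\mathbb Q$-Cartier.

*General case.* By (4.1.1), the divisors of pure functions with values in $\mathcal A$ have intersection numbers with $E_v$ and $E_w$ bounded by a constant $N$. Blow up $c_1$, and further double points above it, until the resulting string between $v$ and $w$ contains the monomial divisors of all coprime weights $(p,q)$ with $1\le p,q\le N$. The divisor of such a pure function then misses every double point of the string.

Let $v'\ne w$ be a vertex of the string. Its arm containing $w$ has the same group $G_1$ and the same series $Z_1$. This is because each extra vertex has valency two, and adds one generator together with a relation eliminating it. A function pure on this arm is also pure as seen from $v$, with the same value in $G_1$.

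This arm is nontrivial. For $v'\neq v$, the element playing the role of $u$ is $pu+qE_w^*$. It has larger degree than $u$, so it does not generate $G_1$.

Consequently, whenever $v'$ is balanced, the first case applies to it. We move along the string one vertex at a time and reach $w$. $\square$

### 5.4. Blowing up

**Lemma 5.4.1.** *Suppose $\pi$ satisfies ECC, and $D_f\cap E=\{c\}$ for some function $f$. Then the blow-up at $c$ satisfies ECC.*

*Proof.* If $c$ is a double point of $E$, the ends do not change. If $|\mathcal V|=1$, then $X$ is rational and every curve is $\mathbb Q$-Cartier.

Otherwise let $c$ be a smooth point of $E$, lying on $E_v$. The vertex $v$ is balanced by (2.4), and the initial form of $f$ is a multiple of some $\sigma_c^m$. By (5.2.1)(a), $\sigma_c\in R_u$. By (4.1.1), the divisor of a lift of $\sigma_c$ is a cut through $c$. Its strict transform is a $\mathbb Q$-Cartier cut for the only new end. $\square$

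### 5.5. The proofs

*Proof of (5.1.1).* (a)$\Rightarrow$(b). Start from the minimal good resolution, which satisfies ECC. Blow up the centre of $E_v$ until $E_v$ appears. A function whose divisor meets only $E_v$ satisfies the hypothesis of (5.4.1) at each step. So ECC persists, and (2.4.2) applies.

(b)$\Rightarrow$(c). Projection gives $Z^v=P^v$. The resolution satisfies ECC, so $X$ is $\mathbb Q$-Gorenstein by (2.4.1).

(c)$\Rightarrow$(d). This is (4.3.2)(c).

(d)$\Rightarrow$(a). Use the smallest good resolution containing $E_v$. No vertex other than $v$ is a $(-1)$-curve of valency at most $2$. Hence every arm pointing away from $v$ is nontrivial, and (5.3.1) shows inductively that every vertex is balanced.

At an end we have $\dim R_u=2-r'\ge1$, and $R_u$ contains a section not vanishing at $c_1$. The divisor of a lift of it is a cut. So ECC holds, and $X$ is a splice quotient. $\square$

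*Proof of (5.1.2).* If $Z^{\mathcal U}=P^{\mathcal U}$, project to each $v\in\mathcal U$ and apply the theorem. Conversely, extract the curves of $\mathcal U$ one after another, as in (a)$\Rightarrow$(b). The resulting resolution satisfies ECC, so $Z^{\mathcal U}=P^{\mathcal U}$ holds there. It then holds on every good resolution containing $\mathcal U$. $\square$

*Proof of (5.1.3).* Let $\Gamma_1$ be a leg with end $w$. Then $G_1=\mathbb ZE_w^*$, $u=|H_1|E_w^*$ and $Z_1=(1-\mathbf t^{E_w^*})^{-1}$. The exponents in the other factors of $Z^v$ have trivial class in $H_1$, so $\mathfrak z(E_w^*)=1$.

Thus some function has value $E_w^*$ in $G$, and it is pure on $\Gamma_1$ by (4.1.1). This makes $C_i$ $\mathbb Q$-Cartier for $i\ge2$. The curve $C_1$ is $\mathbb Q$-Cartier because $X_1$ is a cyclic quotient. So (5.1.1)(d) holds. $\square$

## 6. The Relative Identities

### 6.1. The statement

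Let $C\subset X$ be a nonempty reduced curve germ. Start from the minimal good resolution and blow up points of the strict transform of $C$, until its branches $C^j$ are cuts at distinct vertices $j\in\mathcal U$. Call this resolution $\pi$.

For $g\in G_{\mathcal U}$, let $\mathfrak h^C(g)$ be the codimension in $\mathcal O_{[g]}$ of the elements of order at least $g_j$ along each $C^j$. The reduced relative series of [N1, §9] are
$$P^C=\sum_g\sum_{I\subset\mathcal U}(-1)^{|I|+1}\mathfrak h^C(g+E_I)\,\mathbf t^g,\qquad Z^C=Z^{\mathcal U}\prod_{j\in\mathcal U}(1-\mathbf t^{E_j^*}).$$
They are the equivariant Poincaré series of $C$ and the Alexander invariant of its link. The unreduced Relative Identity of [N1, §8] also keeps the divisorial variables at the vertices outside $\mathcal U$.

**Theorem 6.1.1.**

(a) *Suppose all branches of $C$ are $\mathbb Q$-Cartier. Then $P^C=Z^C$ if and only if $X$ is a splice quotient. In that case the unreduced Relative Identity also holds for $\pi$.*

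(b) *Suppose $X$ is $\mathbb Q$-Gorenstein and $C$ is irreducible. Then $P^C=Z^C$ if and only if $X$ is a splice quotient and $C$ is $\mathbb Q$-Cartier.*

### 6.2. The proof

Part (b) follows from (a) and (4.3.2)(a), so we prove (a).

Let $X$ be a splice quotient. We use the limiting argument of [N1, §8]. Blow up $m$ more times along each $C^j$, and let $E_{jm}$ be the last curve obtained. Applying (5.4.1) to the equations of the branches shows that all these resolutions satisfy ECC. Hence they satisfy all Reduced Identities.

The filtrations by $E_{jm}$ and by $C^j$ agree up to order $m$. On the topological side, the valency of $j$ has increased by one, and the extra factor $(1-\mathbf t^{E_{jm}^*})^{-1}$ tends to $1$ coefficientwise. Keep the variables of the $E_{jm}$, with or without those of $\mathcal V\setminus\mathcal U$, and let $m\to\infty$. This gives both identities.

Conversely, suppose $P^C=Z^C$, and write $C=C'\cup C^j$ with $C'\neq\emptyset$. We claim that projection to $G_{\mathcal U\setminus j}$ sends $P^C$ to $(1-\mathbf t^{E_j^*})P^{C'}$. The sum of the coefficients over $g+\mathbb ZE_j$ telescopes to
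$$\sum_{I\subset\mathcal U\setminus j}(-1)^{|I|+1}\big(\mathfrak h^C(g+E_I-NE_j)-\mathfrak h^C(g+E_I+NE_j)\big),\qquad N\gg0.$$
The first term in the bracket is $\mathfrak h^{C'}(g+E_I)$.

Let $D_z=C^j$. An element of very high order along $C^j$ is a multiple of $z$ modulo a high power of the maximal ideal. So the second term is $\mathfrak h^{C'}(g+E_I-E_j^*)$, up to a summand independent of $I$, which cancels. This proves the claim.

The same formula holds for $Z^C$ by definition. Hence $P^{C'}=Z^{C'}$, and we may assume that $C$ is a single cut, at a vertex $v$. By (4.2.1)(b), $P^v=Z^v$. So $v$ is balanced, and $X$ is a splice quotient by (5.1.1). $\square$

**Remark 6.2.1.** For reducible $C$ on a $\mathbb Q$-Gorenstein germ, we do not know whether $P^C=Z^C$ forces each branch to be $\mathbb Q$-Cartier.

## 7. Examples, counterexamples

### 7.1. Example (a singular curve on a minimally elliptic germ)

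Let $X=\{x^2+y^3+z^7=0\}$ and $C=\{x+z^2=0\}$. The strict transform of $C$ is tangent to the $(-7)$-curve of the minimal good resolution, so it is not an end curve there. Two more blow-ups give
$$Z^C=\frac{1-t^{12}}{(1-t^3)(1-t^4)}.$$
The curve is isomorphic to $\{y^3+z^4+z^7=0\}$, with semigroup $\langle3,4\rangle$, as (6.1.1) predicts. By (6.1.1)(b), the irreducible curves on $X$ for which the identity fails, such as the one in [N1, §9], are exactly the non-principal ones.

### 7.2. Example (the $\mathbb Q$-Gorenstein hypothesis is needed)

Consider the graph of $\Sigma(2,3,13)$. It has a central $(-1)$-vertex and legs $(-2)$, $(-3)$ and $(-7,-2)$. Let $v$ be the end of the long leg. Then $H=0$ and
$$Z^v=\frac{1-t^6}{(1-t)(1-t^2)(1-t^3)}=1+\sum_{k\ge1}kt^k.$$
The graph is elliptic, so its generic analytic structure has $p_g=1$ [NN]. Fix such a structure.

On the minimal resolution the exceptional set is $B=A+E_v$, where $A$ is a cuspidal rational curve of arithmetic genus one. We have $(B,A)=0$ and $(B,E_v)=-1$. Since $p_g=h^1(\mathcal O_B)=1$, we get $H^1(\mathcal O(-B))=0$. Thus $\mathcal O_A(-B)$ is nontrivial in $\operatorname{Pic}^0A=\mathbb C$, and so are its positive powers. In particular $E_v$ is not $\mathbb Q$-Cartier, and $X$ is not a splice quotient.

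It also follows that $H^1(\mathcal O_B(-kB))=0$ for all $k\ge1$, and hence that $H^1(\mathcal O(-kB))=0$. So $\mathcal F_{kE_v}$ has codimension $\binom k2+1$, and $P^v=Z^v$. A one-variable identity alone therefore does not imply the Main Identity.

### 7.3. Example (the identity for $h=0$ does not suffice)

Let $X$ be a superisolated singularity whose projectivized tangent cone $E_v$ is a rational quartic with one cusp, of semigroup $S=\langle2,7\rangle$. Then $X$ is Gorenstein, $X_v$ is smooth, $G=\mathbb Zu$ and $H=\mathbb Z/4$. We have
$$\mathfrak z(ku)=\#\{a\in S:a\le k\}.$$
For $k=4m$ this equals $h^0(\mathcal O_{E_v}(m))$ on the plane quartic. So the one-variable identity holds for $h=0$, in agreement with [N1, §7].

However, $\mathfrak z(2u)=2$. A line bundle of degree two on the quartic has $h^0\le1$, by Riemann–Roch, since a subscheme of length two lies on exactly one line. Hence $\dim R_{2u}\le1$ and $Z^v\ne P^v$.

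## References

[ACL] D. Agostini, T. Ö. Çelik, J. B. Little, *On algebraic theta divisors and rational solutions of the KP equation*, arXiv:2112.03147.

[AMO] P. Almirón, J.-J. Moyano-Fernández, A. Olivares-Fernández, *Complete intersection semigroups and end curves on singularities of splice type*, arXiv:2611.14816.

[CDG1] A. Campillo, F. Delgado, S. M. Gusein-Zade, *Poincaré series of a rational surface singularity*, Invent. Math. 155 (2004).

[CDG2] A. Campillo, F. Delgado, S. M. Gusein-Zade, *Poincaré series of curves on rational surface singularities*, Comment. Math. Helv. 80 (2005).

[CDG3] A. Campillo, F. Delgado, S. M. Gusein-Zade, *Universal abelian covers of rational surface singularities and multi-index filtrations*, Funct. Anal. Appl. 42 (2008).

[FLMN] J. Fernández de Bobadilla, I. Luengo, A. Melle-Hernández, A. Némethi, *On rational cuspidal projective plane curves*, Proc. London Math. Soc. 92 (2006).

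[La] H. B. Laufer, *On rational singularities*, Amer. J. Math. 94 (1972).

[LNN] T. László, J. Nagy, A. Némethi, *Combinatorial duality for Poincaré series, polytopes and invariants of plumbed 3-manifolds*, Selecta Math. 25 (2019).

[N1] A. Némethi, *Poincaré series associated with surface singularities*, arXiv:0710.0987.

[N2] A. Némethi, *The cohomology of line bundles of splice-quotient singularities*, Adv. Math. 229 (2012), arXiv:0810.4129.

[NN] J. Nagy, A. Némethi, *The Abel map for surface singularities II. Generic analytic structure*, arXiv:1809.03744.

[NW1] W. D. Neumann, J. Wahl, *Complete intersection singularities of splice type as universal abelian covers*, Geom. Topol. 9 (2005).

[NW2] W. D. Neumann, J. Wahl, *The end curve theorem for normal complex surface singularities*, J. Eur. Math. Soc. 12 (2010).

[O1] T. Okuma, *Universal abelian covers of certain surface singularities*, Math. Ann. 334 (2006).

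[O2] T. Okuma, *The geometric genus of splice-quotient singularities*, Trans. Amer. Math. Soc. 360 (2008).

[St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.

[SW] G. Segal, G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985).
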